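# Equivelar polyhedral maps with a given face size

Claude

*Autonomous unpublished manuscript*

**Abstract.** A map has type $\{p,q\}$ if all its faces are $p$-gons and all its vertices have degree $q$. Euler's formula ties the number $n$ of vertices to the surface, and a polyhedral map must also satisfy $n\ge (p-2)q+1$. We prove that for each fixed $p$ these counting conditions are sufficient on all but finitely many surfaces, orientable or not. In particular, we determine the parameters of degree-regular triangulations of all surfaces of large genus, and we obtain infinitely many weakly neighborly equivelar maps for every face size. For large $q$, each map consists of a sparse fixed portion, which accounts for the residues and the orientability, and a dense varying portion, which is added by one procedure common to all cases.

## 1 Introduction

A map on a closed surface is *equivelar of type* $\{p,q\}$ if every face has $p$ sides and every vertex has degree $q$. If it has $n$ vertices, then it has $nq/2$ edges and $nq/p$ faces, so the surface has Euler characteristic
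$$\chi=n-\frac{nq}{2}+\frac{nq}{p}.\tag{1}$$

This equation leads to two existence problems. If faces may meet in any manner, Edmonds, Ewing and Kulkarni [EEK82] showed that there is no further obstruction when $\chi<0$. The second problem asks for a *polyhedral* map: each face is bounded by a cycle, and two faces meet in at most a vertex or an edge (see [BS04]). The $q$ faces at a vertex then contain $(p-2)q$ other vertices, so
$$n\ge (p-2)q+1.\tag{2}$$
To our knowledge, these conditions have been shown to suffice only for special families, even for triangulations [SL09, LSTU10]. The extreme case $p=3$, $n=q+1$ is already the triangular case of the Map Color Theorem [Rin74].

Our goal is to solve the second problem for every fixed $p$, up to finitely many exceptions. The plan comes from Sun's unified constructions for complete graphs and minimum triangulations [Sun19]. There, everything that depends on the residue class is confined to a small *fixed portion*, and a single *varying portion* serves all cases. Missing adjacencies are then supplied by handles, or by gluing in known embeddings along nontriangular faces.

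We use the same division and the same kinds of surgery. In place of Sun's explicit ladder, our varying portion comes from a graph decomposition theorem. The main work is to glue the resulting copies of a fixed map into one surface while using every prescribed pair of vertices exactly once.

## 2 Maps on surfaces and the counting conditions

Fix $p\ge3$ and put $r=p-2$. A *map* is a compact surface obtained from finitely many $p$-gons, its *faces*, by gluing some of their sides in pairs. It may be disconnected, and it is *closed* if it has no boundary. The *degree* of a vertex is the number of corners at it.

Let $\Gamma(M)$ be the multigraph with one edge for each edge of $M$ and one edge for each diagonal of each face. We call $M$ *proper* if $\Gamma(M)$ is a simple graph. We write $e(G)$ for the number of edges of a graph $G$.

**Proposition 2.1.** *Let $M$ be a map with $n$ vertices, $f$ faces and Euler characteristic $\chi$.*

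1. *A vertex of degree $j$ has degree $rj$ in $\Gamma(M)$ if it is interior, and $rj+1$ if it is on the boundary.*
2. *If $M$ is closed, then $e(\Gamma(M))=p(n-\chi)$.*
3. *If every vertex is on the boundary, then $n=rf+2\chi$ and $e(\Gamma(M))=(prf+n)/2$.*
4. *A closed map with all degrees at least $3$ is polyhedral if and only if it is proper.*

*Proof.* Part 1 is a direct count, and parts 2 and 3 follow from it and Euler's formula. For part 4, a polyhedral map is clearly proper. In a proper map, faces are bounded by cycles, and two faces with two common vertices share the edge between them. Two faces with three common vertices would be triangles with the same boundary, whose vertices have degree 2. ∎

**Theorem 2.2.** *For every $p\ge3$ there is an $n_0$ with the following property. Let $\Sigma$ be a closed connected surface with $\chi(\Sigma)<0$, and let $n\ge n_0$. Then $\Sigma$ has a polyhedral map of type $\{p,q\}$ with $n$ vertices if and only if $nq/2$ and $nq/p$ are integers and (1) and (2) hold.*

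Only finitely many surfaces satisfy (1) and (2) with $n<n_0$. Taking $p=3$ gives the following.

**Corollary 2.3.** *For all but finitely many closed connected surfaces $\Sigma$, there is a simplicial triangulation of $\Sigma$ with $n$ vertices, all of degree $q$, if and only if $n(6-q)=6\chi(\Sigma)$ and $n>q$.*

Equality in (2) means that the map is *weakly neighborly*: every two vertices lie on a common face.

**Corollary 2.4.** *For every $p\ge3$ and every sufficiently large multiple $q$ of $2p$, there is a weakly neighborly polyhedral map of type $\{p,q\}$.*

By duality, Theorem 2.2 also holds with the roles of faces and vertices exchanged.

Fix one of the two orientability classes. Call $n$ *admissible* for $q$ if $nq/2$ and $nq/p$ are integers and, in the orientable class, the right side of (1) is even. The admissible numbers are the multiples of a divisor $\nu$ of $4p$, which depends only on $q$ modulo $4p$. The condition $\chi<0$ is equivalent to $(p-2)(q-2)>4$.

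The fixed portion of our constructions is supplied by the following result.

**Proposition 2.5.** *Fix $q$ with $(p-2)(q-2)>4$ and an orientability class. For every sufficiently large admissible $n$, there is a connected polyhedral map of type $\{p,q\}$ with $n$ vertices in that class.*

In Lemma 3.5 we fix a multiple $\mu$ of $r$ that depends only on $p$. A graph is *divisible* if all its degrees are multiples of $r$ and its number of edges is a multiple of $\mu$. The varying portion is added by the following theorem.

**Theorem 2.6.** *There are $\varepsilon>0$ and $n_1$, depending only on $p$, with the following property. Let $M$ be a closed proper map and $U$ a set of $n\ge n_1$ of its vertices. Suppose that:*

- *there are distinct faces $A_v\ni v$, for $v\in U$, whose vertices all lie in $U$, and no vertex is on more than $\sqrt n$ of them;*
- *$G$ is a divisible graph on $U$, edge-disjoint from $\Gamma(M)$, with minimum degree at least $(1-\varepsilon)n$.*

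*Then there is a closed proper map $M'$ on the same vertex set with $\Gamma(M')=\Gamma(M)\cup G$. It contains every face of $M$ other than the $A_v$, and it is orientable if and only if $M$ is.*

Sections 3–5 prove Theorem 2.6. Section 6 proves Proposition 2.5 and Theorem 2.2.

## 3 Operations for additional adjacencies

We describe the local operations first, since they do not depend on the maps to which they are applied.

In a *labeled* map every vertex has a label, and labels may repeat. We then regard $\Gamma(M)$ as a multigraph on the labels, and call $M$ proper if this multigraph is simple. An unlabeled map is labeled by its own vertices. We also allow some polygons to be *holes*. A hole may have any number of sides, and its diagonals are not included in $\Gamma$. To *open* a face is to declare it a hole.

**Construction 3.1 (pinching).** Let two distinct $p$-sided holes have corners at distinct vertices $u$ and $v$ with the same label. Join the holes by a handle, run an edge through it between the two corners, and contract that edge. This identifies $u$ with $v$ and replaces the two holes by one hole with $2p$ sides. It lowers $\chi$ by 2 and leaves $\Gamma$ unchanged.

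Sun [Sun19] uses the same move to obtain $K_9$ from $K_8$. Our next operation removes the holes.

A *collar* of a cycle $z_1\dots z_\ell$, $\ell\ge4$, is an annulus built as follows. Attach a $p$-gon along each edge of the cycle. Then insert further $p$-gons at each $z_i$, between the two already there, to complete a fan of $j_i\ge4$ faces. All other vertices are distinct, and we call them *outer*.

A collar is proper, all its vertices are on the boundary, and each outer vertex is on at most three faces. Let $S_i$ be the set of outer neighbors of $z_i$ in $\Gamma$. Then $|S_i|=j_ir-1$, consecutive sets $S_i$ share $r$ vertices, and nonconsecutive ones are disjoint.

For every $b\ge p$ with $b\equiv2\pmod r$, a $b$-gon can be cut into $p$-gons by noncrossing diagonals. The resulting *disk* is a proper map. Take such a disk with $r$ vertex-disjoint boundary edges, and glue a collar of an $\ell$-cycle to each of them along an outer edge. Call the result $\Phi_\ell$.

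This map is a sphere with $r+1$ boundary cycles: the $r$ *inner* cycles and a *rim*. By Proposition 2.1(3), the length of the rim is congruent to 2 modulo $r$. Let $b$ be the length of the rim of $\Phi_{2p}$, and let $D$ be a disk with $b$ boundary edges.

**Construction 3.2 (filling).** Suppose a proper labeled map contains a copy of $D$ with a set $Z$ of $b$ distinct labels, and $r$ holes with $2p$ sides whose labels form a set $S$ disjoint from $Z$. Suppose that no edge of $\Gamma$ joins $S$ to $Z$, and that all edges of $\Gamma$ inside $Z$ come from the copy of $D$. Remove this copy and the $r$ holes, and glue in $\Phi_{2p}$.

Filling preserves the vertex set and lowers $\chi$ by $2r$. It changes $\Gamma$ only inside $Z$ and between $S$ and $Z$. The result is proper: a rim vertex has at most two neighbors on the inner cycles, and if it has two they are consecutive, so their labels differ.

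In an oriented map, we perform both constructions so as to respect the orientation.

### 3.1 Trading edges

A *switch* is a pair $(P_0,P_1)$ of proper oriented labeled maps with the same vertices, labels and oriented boundary cycles, such that every vertex is on the boundary. In any map containing $P_0$, we may cut it out and glue in $P_1$. This preserves the vertex set, because at each vertex one fan of faces is replaced by another.

The switch *trades $L_0$ for $L_1$* if $\Gamma(P_i)=J\cup L_i$ for $i=0,1$, where every edge of $J$ has an end outside $L_0\cup L_1$. The labels outside $L_0\cup L_1$ can be renamed freely, and we always take them to be new.

The next three lemmas are topological versions of the switchers, transformers and absorbers of [BKLO16, GKLMO19]. We write $xI$ for the star joining a label $x$ to a set $I$.

**Lemma 3.3.** *Let $x,y$ be distinct labels, and let $I,I'$ be disjoint sets of other labels with $|I|\equiv|I'|\pmod r$. Some switch trades $xI\cup yI'$ for $xI'\cup yI$.*

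*Proof.* Let $P_0$ be a collar of $z_1z_2z_3z_4$ with all $j_i$ large, $j_2=j_4$, and $(j_1-j_3)r=|I|-|I'|$. Obtain $P_1$ by renaming each $z_i$ as $z_{i+2}$. This half turn preserves the oriented boundary. Give $z_1$ and $z_3$ the labels $x$ and $y$, and give $z_2$ and $z_4$ new labels.

It suffices to label the outer vertices so that $P_0$ is proper and:

- $S_2$ and $S_4$ receive the same set of new labels;
- $S_1$ and $S_3$ receive $\Lambda\cup I$ and $\Lambda\cup I'$, for a set $\Lambda$ of new labels;
- no two labels in $I\cup I'$ are adjacent.

Let $H$ be the graph induced by $\Gamma(P_0)$ on the outer vertices, before labeling. Its degrees are at most $3p$, and each of its edges lies inside some $S_i$. Put $O_i=S_i\setminus(S_{i-1}\cup S_{i+1})$.

Give each $w\in S_i\cap S_{i+1}$ its own new label, and put that label also on one vertex of $O_{i+2}$ and one vertex of $O_{i+3}$. Put the labels $I$ on vertices of $O_1$, and the labels $I'$ on vertices of $O_3$. As the $j_i$ are large, we can choose all these vertices of the $O_i$ to be nonadjacent in $H$ to each other and to the sets $S_i\cap S_{i+1}$.

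Equally many vertices remain in $O_1$ and $O_3$, and likewise in $O_2$ and $O_4$. Pair them off accordingly and give each pair a new label. The three listed conditions now hold, and the labeling is injective on each $S_i$.

It remains to avoid *conflicts*, that is, two edges of $H$ with the same pair of labels. We use the exchange argument of Sauer and Spencer [SS78]. Choose the pairings to minimize the number of conflicts. If there is a conflict, then one of its edges has a paired end $w\in O_i$.

The image of $H$ on the labels has degrees at most $9p$. So some paired $w'\in O_i$ has a label at distance at least 4 from that of $w$ in this image. Exchange the labels of $w$ and $w'$. By the distance condition, the edges at $w$ now conflict neither with unchanged edges nor with edges at $w'$. They do not conflict with each other, since all neighbors of $w$ lie in $S_i$. The same holds for $w'$, so the number of conflicts has decreased, a contradiction. ∎

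We use two cases of this lemma. With $|I|=r$ and $I'=\emptyset$, it *moves* $r$ edges from $x$ to $y$. With $|I|=|I'|=1$, it performs a *2-switch*, replacing $xu,yu'$ by $xu',yu$.

**Lemma 3.4.** *Let $L$ and $L'$ be edge-disjoint graphs with equally many edges and all degrees divisible by $r$. Some switch trades $L$ for $L'$.*

*Proof.* Process the vertices of $L$ in turn, moving their edges, $r$ at a time, to new vertices. This turns $L$ into an $r$-regular graph $K$ on new vertices. In the same way, $L'$ turns into an $r$-regular graph $K'$ on other new vertices. The graphs $K$ and $K'$ have the same order.

Two simple graphs with the same degree sequence are related by 2-switches through simple graphs [Hak62]. So we can turn $K$ into a graph isomorphic to $K'$. After each 2-switch, move every vertex in turn to a new vertex. At the end, move the vertices onto those of $K'$ along an isomorphism, and then reverse the moves that led from $L'$ to $K'$.

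In this sequence no edge returns after it has been removed. Moreover, every edge that appears, apart from those of $L\cup L'$, has a new end. Take the disjoint union of the switches for all the steps, each with its own additional labels. Apart from the parts common to both states, its first state contains each removed edge once, and its second state contains each added edge once. Intermediate edges occur in both states, so the union trades $L$ for $L'$. ∎

To change the number of edges we add handles. Reversing this step is analogous to the handle subtraction of Jungerman and Ringel [JR80].

**Lemma 3.5.** *There is a positive multiple $\mu$ of $r$ with the following property. For every nonempty divisible graph $L$, there is a switch with $\Gamma(P_1)=\Gamma(P_0)\cup L$ in which every edge of $\Gamma(P_0)$ has an end outside $L$.*

*Proof.* All $r+1$ boundary cycles of $\Phi_{2r+2}$ have length congruent to 2 modulo $r$. So there is a switch whose first state consists of $r+1$ disks and whose second state is $\Phi_{2r+2}$. By Proposition 2.1(3), the second state has four more faces, and its graph $\Gamma$ has $2pr$ more edges.

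Let $V$ be the vertex set of this switch, and take one copy for each $g\in\{1,\dots,r\}^V$. Label vertex $v$ of copy $g$ by the pair $(v,g|_{V\setminus\{v\}})$. Two copies share at most one label, and each label occurs in exactly $r$ copies, always in the same role. The union is therefore a switch with graphs $J\cup L_0$ and $J\cup L_1$, where $J,L_0,L_1$ are edge-disjoint and all their degrees are divisible by $r$. Put $\mu=e(L_1)-e(L_0)=2pr\cdot r^{|V|}$.

Suppose $e(L)=k\mu$. Take $k$ disjoint copies of the last switch on new labels, and write $kL_i$ for the union of the copies of $L_i$. Add a switch from Lemma 3.4 that trades $kL_1$ for $L\cup kL_0$. Both states of the union contain $kL_0$ and $kL_1$, and they differ exactly by $L$. ∎

We call this switch an *absorber* for $L$.

### 3.2 Splitting the unused edges

Absorbers handle graphs of bounded size, but the unused edges will form a large graph. Following the idea of refined absorption of Delcourt and Postle [DP24], we prepare a way to split any such graph into bounded divisible parts.

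A *weighting* assigns an element of $\mathbb Z_\mu$ to each pair of vertices. It is *divisible* if its total is 0 and the sum at each vertex is 0 modulo $r$.

**Lemma 3.6.** *Let $0<\rho<1$, let $n$ be large, and let $X$ be a graph on $n$ vertices with maximum degree at most $2\rho n$. There are vertex sets $Z_1,\dots,Z_N$ of size at most $5$ such that:*

1. *each vertex lies in at most $100\sqrt\rho\,n$ of them, and each edge of $X$ lies in at least one;*
2. *every divisible weighting supported on $X$ is a sum $\sum_i w_i$, where $w_i$ is divisible and supported on the pairs in $Z_i$.*

*Proof.* Order the vertices, and call the last $\lceil\sqrt\rho\,n\rceil$ of them *hubs*. For each vertex $x$ other than the last three, we choose three consecutive hubs $x',x'',x'''$ that come after $x$. If $x$ is a hub, these are the next three. For the other vertices, choose them so that each hub equals $x'$ for at most $2/\sqrt\rho$ non-hubs $x$.

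Take the sets $\{x,x',x'',x''',y\}$ in the following cases:

- $x$ is a hub other than the last three, and $y$ is a later hub;
- $x$ is not a hub, and $y=x'$, or $xy\in X$, or $y=w'$ for a non-hub $w$ with $xw\in X$.

A non-hub $x$ gives at most $4\rho n+1$ sets, and part 1 follows by counting.

For part 2, clear the vertices in order. Suppose $x$ is next. For each later $y\notin\{x',x''\}$, remove the weight on $xy$ by subtracting a multiple of the divisible weighting
$$xy-x'y-xx''+x'x''.$$
Only $xx'$ and $xx''$ now carry weight at $x$, say $a_1$ and $a_2$. We have $a_1+a_2\equiv0\pmod r$, so
$$a_1(xx'-x'x''')+a_2(xx''-x''x''')$$
is divisible. Subtract it as well.

These steps create weight only on pairs that contain a hub. A later non-hub $y$ acquires weight on $yx'$ only if $xy\in X$. Thus every weighting subtracted is supported in one of our sets. The final remainder is divisible and supported on the last three hubs, which also lie in one set. ∎

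## 4 Current graphs and pieces

We now build the closed maps that will be attached to $M$. The first lemma is the reflection construction of Davis [Dav83], applied to surfaces.

**Lemma 4.1.** *Every proper oriented labeled map $P$ with boundary is contained in a closed proper oriented labeled map $\widehat P$. The added vertices have distinct new labels, and every edge of $\Gamma(\widehat P)$ not in $\Gamma(P)$ has an added end.*

*Proof.* Let $E$ be the set of boundary edges. Take a copy $P_g$ for each $g\in\mathbb Z_2^E$, with $P_0=P$, and glue $P_g$ to $P_{g+e}$ along $e$ for each $e\in E$. Four copies meet at each boundary vertex, so the result is closed. Orient $P_g$ according to the parity of the number of nonzero coordinates of $g$.

Let $H_v$ be the subgroup spanned by the boundary edges at $v$. The copies of $v$ in $P_g$ and $P_{g'}$ coincide exactly when $g-g'\in H_v$. For distinct $u$ and $v$, the group $H_u\cap H_v$ is trivial unless $uv$ is a boundary edge $e$, in which case it is $\{0,e\}$. Hence two copies of an edge of $\Gamma(P)$ have the same ends only if they are glued together. It follows that $\widehat P$ is proper as an unlabeled map, and that it has no new edges between vertices of $P$.

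Finally, suppose an added vertex has two neighbors in $P$. The two edges project to distinct edges of $\Gamma(P)$ with a common end, so those neighbors have different labels. ∎

Next we use a current graph in which every vertex is a vortex, that is, has nonzero excess. For background, see [Rin74, GT87]; similar branched covers were used by Bouchet [Bou82].

**Lemma 4.2.** *Let $T$ be a closed proper oriented map. For every sufficiently large prime $m$, there is a closed proper oriented map $T_m$ covering $T$, branched at the vertices, such that:*

1. *over each vertex $v$ lie $m$ vertices, each of degree $m\deg v$;*
2. *each face, and each disk in $T$ without interior vertices, has $m^2$ lifts, any two of which share at most one vertex;*
3. *these lifts split into $m$ parallel classes, each consisting of $m$ vertex-disjoint lifts.*

*Proof.* Each component has at least three vertices. So we can choose pairwise nonparallel nonzero vectors $h_v\in\mathbb Z^2$ whose sum over each component is zero, and a further vector $h_*$ parallel to none of them. For large $m$ they remain pairwise independent in $\mathbb Z_m^2$.

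Direct the edges of $T$. Using a spanning forest, assign currents $\kappa(e)\in\mathbb Z_m^2$ so that the excess at $v$ is $h_v$. Take faces $(A,g)$ for each face $A$ and each $g\in\mathbb Z_m^2$. If $e$ has $A$ on its left and $B$ on its right, glue $(A,g)$ to $(B,g+\kappa(e))$ along $e$.

Going once around $v$ changes $g$ by $\pm h_v$. This gives part 1. It also shows that two lifts of a face or disk share their vertex over $v$ exactly when their indices differ by an element of $\langle h_v\rangle$. Since $\langle h_u\rangle\cap\langle h_v\rangle=0$ for $u\ne v$, part 2 follows, and $T_m$ is proper. The cosets of $\langle h_*\rangle$ give the parallel classes. ∎

A *piece* is a closed oriented labeled map in which each vertex is assigned two incident faces, its *first* and *second anchors*, with all anchors distinct. We also require that the number of vertices be divisible by $r\mu$ and the Euler characteristic by $\mu$. These last conditions can always be met by taking $r\mu$ disjoint copies with disjoint label sets.

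**Lemma 4.3.** *The first state $P_0$ of any switch is contained in a proper piece whose anchors lie outside $P_0$. The added vertices do not use labels of $P_0$, and every added edge of $\Gamma$ has an added end.*

*Proof.* Applying Lemmas 4.1 and 4.2 to a single polygon gives a closed proper oriented map $W$ with all degrees greater than $2p$. Replace each face of $\widehat{P_0}$ outside $P_0$ by a copy of $W$ with one face removed, using new labels for the new vertices. The result is proper, because each new edge of $\Gamma$ has a new end, and the old vertices of each copy of $W$ have distinct labels.

Every vertex now lies on at least $2p$ faces outside $P_0$, and every face has $p$ vertices. Hall's theorem provides the anchors. Finally, take $r\mu$ copies. ∎

**Construction 4.4.** Take the disjoint union of $D$ and two wheels, consisting of three and four faces around an interior vertex. Let $T$ be its completion from Lemma 4.1, and let $t$ be the number of vertices of $T$.

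For each vertex $v$ of $T$, choose an incident face outside $D$. In $T_m$, with $m>2p$, use two parallel classes of lifts of that face as the anchors of the vertices over $v$. Use different classes for different $v$. Each vertex of $T_m$ then lies on at most $2t$ anchors, and this number depends only on its image in $T$.

We define two pieces.

- The piece $Q$ consists of $r\mu$ copies of $T_m$, for one fixed large prime $m\ge10t$. The lifts of $D$ are its *sockets*. It has at least ten times as many sockets as vertices.
- The piece $F$ consists of $r\mu$ copies of $T_K\sqcup T_{K'}$, for large primes $K<K'$. For one vertex of $F$, we replace one anchor by another lift of the same face through that vertex, taken from an unused class.

Two sockets share at most one vertex. By Lemmas 4.1 and 4.2, every edge of $\Gamma(Q)$ between vertices of a socket comes from that socket.

**Lemma 4.5.** *Let $F^-$ be the graph $\Gamma(F)$ after all anchors are opened. For large $K$, it has chromatic number at most $t$ and minimum degree at least $K$, and the greatest common divisor of its degrees is $1$.*

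*Proof.* The projection to $T$ is a proper coloring. A vertex over $v$ that lies on $a\le2t+1$ anchors has degree $rm\deg v-(r-1)a$, where $m\in\{K,K'\}$. This is at least $K$.

Let $g$ divide all the degrees. Because one anchor was replaced, two vertices over the same $v$ in the same cover have values of $a$ that differ by 1. So $g$ divides $r-1$, and hence it divides $m\deg v$ for all $v$ and both values of $m$. Since $T$ has vertices of degrees 3 and 4, we get $g=1$. ∎

## 5 The varying portion

We need the following theorem of Glock, Kühn, Lo, Montgomery and Osthus. Its essential feature is that the degree condition depends only on the chromatic number.

**Theorem 5.1** ([GKLMO19]). *Let $B$ be a graph without isolated vertices and with chromatic number at most $t$. Let $H$ be a graph on $n$ vertices, with $n$ sufficiently large in terms of $B$, and with minimum degree at least $(1-10^{-5}t^{-3/2})n$. Suppose that $e(B)$ divides $e(H)$, and that the greatest common divisor of the degrees of $B$ divides every degree of $H$. Then $H$ is an edge-disjoint union of copies of $B$.*

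All remaining choices are made by two greedy lemmas.

**Lemma 5.2.** *Let $G$ have $n$ vertices and minimum degree at least $(1-\frac1{4s})n$, and let $1/n\le\theta\le1/(24s^3)$. Suppose we are given a list of nonempty root sets of size at most $s$, with each vertex in at most $\theta n$ of them. Then each root set can be extended to a set of size $s$ so that:*

1. *the pairs in an extended set that are not inside its root set are edges of $G$, and no edge is used twice in this way;*
2. *each vertex lies in at most $6s\theta n$ extended sets.*

*Proof.* Add vertices one at a time, never choosing a vertex that has already been added $4s\theta n$ times. There are at most $\theta n^2$ root sets, so this rule excludes at most $n/4$ vertices. It also ensures part 2, so each vertex meets at most $6s^2\theta n\le n/(4s)$ used edges. The vertices already in the current set therefore exclude at most $n/2$ further choices. ∎

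**Lemma 5.3.** *Consider a family of $b$-sets of vertices, called sockets, with each vertex in at most $d$ of them. Let $H$ be a graph in which every set of at most $2pr$ vertices is completely joined to at least $N$ sockets. Let $S_1,\dots,S_k$ be sets of at most $2pr$ vertices, with each vertex in at most $d'$ of them. If*
$$k+2pr\,d\,(bd'+2pr\,d)<N,$$
*then there are distinct sockets $Z_1,\dots,Z_k$ such that the complete bipartite graphs between $S_i$ and $Z_i$ are edge-disjoint subgraphs of $H$.*

*Proof.* Choose the $Z_i$ in order. Each vertex meets at most $bd'+2pr\,d$ edges of the earlier bipartite graphs. So the left side bounds the number of sockets that are already taken or are joined to $S_i$ by a used edge. ∎

*Proof of Theorem 2.6.* Choose constants
$$1/K\ll\gamma\ll\rho\ll\beta\ll\varepsilon,$$
each sufficiently small in terms of $p$ and the constants to its right, and let $n$ be large. The letter $c$ denotes a constant that depends only on $p$ and may change between occurrences. Put $G^*=\Gamma(M)\cup G$.

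We place pieces alongside $M$, with labels in $U$, and then merge all vertices that have the same label. Steps 1–4 use or reserve at most $c\beta n$ edges at each label. Throughout those steps, the remaining edges of $G$ therefore have minimum degree at least $(1-2\varepsilon)n$.

**Step 1: two pools of sockets.** Use Lemma 5.2 to reserve edge-disjoint cliques of order $|V(Q)|$ in $G$, with $\lceil\beta n\rceil$ rooted at each label. Then reserve another family with $\lceil\gamma n\rceil$ rooted at each label. In each clique place a bijectively labeled copy of $Q$.

Call these families the *large* and *small pools*. They contain $N_1\ge\beta n^2$ and $N_2\ge\gamma n^2$ sockets. Each label lies in at most $c\beta n$ pieces of the large pool and at most $c\gamma n$ pieces of the small pool. In particular, it lies in at most $cN_i/n$ sockets of the corresponding pool. Since $\varepsilon$ is small, we obtain:

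$(*)$ In any graph on $U$ with minimum degree at least $(1-2\varepsilon)n$, every set of at most $2pr$ labels is completely joined to at least three quarters of the sockets of each pool.

**Step 2: a reservoir.** Reserve a set $X_0$ of $e(F^-)$ further edges. Form $R$ by including each remaining edge of $G$ independently with probability $\rho$.

Fix a set $S$ of at most $2pr$ labels. By $(*)$, the expected number of small-pool sockets completely joined to $S$ in $R$ is at least $\frac34\rho^{2prb}N_2$. This number depends on at most $2prn$ independent choices, each of which changes it by at most $cN_2/n$. By the bounded differences inequality, it is less than $\frac12\rho^{2prb}N_2$ with probability $e^{-\Omega(n)}$.

There are only polynomially many sets $S$. So we can fix and reserve an $R$, of maximum degree at most $\frac32\rho n$, for which this failure occurs for no $S$. Let $X$ be the union of $R$, $X_0$ and the cliques of the small pool. Its maximum degree is at most $2\rho n$.

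**Step 3: absorbers.** Apply Lemma 3.6 to $X$, obtaining sets $Z_i$. An *anti-edge* on $uv$ is a copy of $K_{2\mu+1}$ containing $u$ and $v$, with the edge $uv$ deleted. Its degrees modulo $r$ and its size modulo $\mu$ agree with those of the weighting $-uv$.

For each pair $uv$, list the indices $i$ with $u,v\in Z_i$. For each two consecutive indices in the list, reserve a *bundle* of $\mu$ anti-edges on $uv$, shared by those two indices. Lemma 5.2 lets us do this edge-disjointly among the remaining edges of $G$. The union $Y$ of all bundles is divisible.

Assign each edge of $X$ to the first index in its list. Let $W_i$ be the union of the edges assigned to $i$ and the bundles shared by $i$. We claim:

$(**)$ For every divisible $L\subseteq X$, the graph $L\cup Y$ is an edge-disjoint union of divisible graphs $L_i\subseteq W_i$.

To see this, write $L=\sum w_i$ as in Lemma 3.6. For each pair $uv$, give the edge $uv$ to the first index if it belongs to $L$. Then go along the list, dividing each bundle between its two indices so that the earlier index $i$ receives total weight $w_i(uv)$. The last index also receives the correct weight, since each bundle has total weight 0 in $\mathbb Z_\mu$. This proves $(**)$.

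Each $W_i$ has at most $c$ vertices, and each label lies in at most $c\sqrt\rho\,n$ of them. For each $i$ and each nonempty divisible subgraph of $W_i$, take an absorber from Lemma 3.5 and complete its first state to a piece by Lemma 4.3. Use Lemma 5.2 to place these pieces on unreserved edges of $G$, rooted at the vertices of their subgraphs. Each label lies in at most $c\sqrt\rho\,n$ of these pieces.

**Step 4: the first merges.** For each $v\in U$, list the vertices with label $v$ in the pieces placed so far as $v_1,\dots,v_a$, choosing $v_1$ from the small pool. Open $A_v$ and all anchors of these vertices, except the second anchor of $v_a$. For $1\le i<a$, pinch the second anchor of $v_i$ with the first anchor of $v_{i+1}$.

Group the resulting $2p$-sided holes into batches of $r$, leaving fewer than $r$ for later. Each label occurs in at most $c\beta n$ batches. The number of batches is at most the number of vertices in all pieces, which is at most
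$$N_1/10+c\gamma n^2+c\sqrt\rho\,n^2\le N_1/5.$$

Apply Lemma 5.3 to the large pool and the remaining edges of $G$. By $(*)$ we may take $N=3N_1/4$, and the second term in the inequality is at most $c\beta^2n^2<N_1/4$. So we can fill every batch by Construction 3.2. The pairs needed inside each socket were reserved in Step 1, and the map remains proper.

**Step 5: the bulk.** Let $H$ consist of the edges of $G^*$ that are neither in the current graph $\Gamma$ nor in $X\cup Y$. This includes any diagonals released by opening faces, unless they belong to $X$. All edges of $H$ lie in $U$, and its minimum degree on $U$ is at least $(1-2\varepsilon)n$.

Add edges of $X_0$ to $H$ until $e(F^-)$ divides $e(H)$. By Lemma 4.5 and Theorem 5.1, $H$ decomposes into copies of $F^-$. For each copy, add the correspondingly labeled piece $F$, with all its anchors open. Each label occurs in at most $n/K$ of these pieces.

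**Step 6: the remaining merges.** For each $v\in U$, form a sequence that begins with the vertex $v$ of $M$, continues through the vertices labeled $v$ in the copies of $F$, and ends with $v_1$. Pinch the second anchor of each term with the first anchor of the next, using $A_v$ for the initial term. There is now exactly one vertex with each label, and every hole has $2p$ sides.

The total number of pinches equals the number of vertices in all pieces, which is divisible by $r\mu$. So the remaining holes split into batches of $r$. There are at most $cn^2/K$ batches, and each label occurs in at most
$$(2t+1)n/K+\sqrt n+c\gamma n+r\le c\gamma n$$
of them. Here we used that each $v_1$ belongs to the small pool.

Apply Lemma 5.3 to the small pool and $R$, with $N=\frac12\rho^{2prb}N_2$. The left side of its inequality is at most $cn^2/K+c\gamma^2n^2<N$. Fill all the batches. This changes $\Gamma$ only on pairs in $X$.

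**Step 7: absorption.** We now have a closed proper map $M_1$ without holes, on the vertex set of $M$. The edges of $G^*$ missing from $\Gamma(M_1)$ are those of $Y$ and of some $L\subseteq X$.

Each piece has Euler characteristic divisible by $\mu$. Each pinch lowers $\chi$ by 2, and each filling lowers it by $2r$. Both operations were performed a multiple of $\mu$ times, so $\chi(M_1)\equiv\chi(M)\pmod\mu$. Proposition 2.1 now shows that $\Gamma(M_1)$ and $\Gamma(M)$ have the same size modulo $\mu$, and that all their degrees are divisible by $r$. Since $G$ and $Y$ are divisible, so is $L$.

Split $L\cup Y$ as in $(**)$. For each nonempty part $L_i$, change its absorber to the second state. The faces of the absorbers are still intact, because they were neither anchors nor parts of sockets. The resulting map $M'$ has $\Gamma(M')=G^*$.

The only faces of $M$ that were removed are the $A_v$. If $M$ is orientable, every operation respects a chosen orientation. If it is not, then deleting the new edges recovers the embedding of the graph of $M$, so a one-sided cycle of $M$ remains one-sided in $M'$. ∎

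## 6 Equivelar maps

### 6.1 Comparison with existing literature

For triangulations, the case $n=q+1$ is due to Ringel, Youngs and their collaborators [Rin74]. Jungerman and Ringel [JR78] treated the orientable case $n=q+2$. Lutz, Sulanke, Tiwari and Upadhyay [LSTU10] surveyed the known sources of equivelar triangulations. They also extended Ringel's cyclic series to orientable examples with $q\equiv6\pmod{12}$ and every $n>q$. Sulanke and Lutz [SL09] enumerated the examples with at most twelve vertices.

For larger faces, infinite families of several types were constructed by McMullen, Schulz and Wills [MSW82], and of type $\{k,k\}$ by Datta [Dat05]. Brehm [Bre90] gave small examples of types $\{5,5\}$ and $\{6,6\}$. Residual finiteness gives infinitely many polyhedral maps of each hyperbolic type, but does not by itself say which values of $n$ occur.

Theorem 2.2 covers every residue class, both orientability classes, and the whole range allowed by (2). Unlike the explicit constructions above, it says nothing about small $n$. We divide its proof into three cases.

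### 6.2 Bounded degree

We use two published results.

- If $\chi(\Sigma)<0$ and positive integers $V,E,F$ satisfy $V-E+F=\chi(\Sigma)$ and $pF=2E=qV$, then $\Sigma$ has a map of type $\{p,q\}$, not necessarily polyhedral, with $V$ vertices [EEK82].
- The fundamental group of a closed surface with $\chi\le-2$ is residually free [Bau62, Bau67]. Consequently, for every prime $a$, any finite set of nontrivial elements is avoided by a normal subgroup whose index is a power of $a$.

*Proof of Proposition 2.5.* Take a map of type $\{p,q\}$ with $\nu$ vertices on a surface $\Sigma_0$ of the required class. It suffices to find connected proper covers of all large degrees in the same class.

Make each face a regular hyperbolic $p$-gon with angles $2\pi/q$, and let $\ell$ be its diameter. The universal cover is the regular tessellation $\{p,q\}$, which is proper. Call a cover *wide* if it has no closed geodesic of length at most $2\ell$. A wide cover is proper, since a loop or a pair of parallel edges in $\Gamma$ would be contractible and would lift to the tessellation.

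Choose a nonseparating simple closed geodesic $\sigma$ in a torus summand of $\Sigma_0$. It is two-sided and has infinite order in homology, and the same is true of every component of its preimage in a finite cover. Call such a component *good* if every path of length at most $2\ell$ with both ends on it is homotopic into it, relative to the ends. Wideness and goodness pass to further covers.

For each $a\in\{2,3\}$, we first find a wide connected cover $\Sigma_a$ with a good curve $\sigma_a$, such that the degree $d_a$ of $\Sigma_a\to\Sigma_0$ and the degree $b_a$ of $\sigma_a\to\sigma$ are powers of $a$.

Begin with a connected cyclic cover of degree $a^2$. Let $\pi$ be its fundamental group, and let $z\in\pi$ represent a component over $\sigma$. The short closed geodesics give finitely many conjugacy classes in $\pi$. The short paths that violate goodness give finitely many double cosets $\langle z\rangle g\langle z\rangle$ with $g\notin\langle z\rangle$. The centralizer of $z$ is $\langle z\rangle$, so each commutator $[g,z]$ is nontrivial.

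Choose a normal subgroup $N$ of $a$-power index that avoids these commutators and the short conjugacy classes. The corresponding cover is wide. Its curves over $z$ are good, since a violating path would give $g\in N\langle z\rangle$ and hence $[g,z]\in N$.

Next we make the degrees of the two curves agree. We have $\chi(\Sigma_a)\le-4$. If $\Sigma_a$ is nonorientable, then so is the complement of $\sigma_a$, because $\sigma_a$ has infinite order in homology. By the classification of surfaces, $\Sigma_a$ is therefore a connected sum of two tori and a third surface, with $\sigma_a$ a standard curve in the first torus.

Collapsing the third summand gives a surjection from $\pi_1(\Sigma_a)$ onto the free group $\langle x,y\rangle$, with $\sigma_a\mapsto x$. For any $u_2\ge b_3$, let $x$ act on $u_2$ points as a $b_3$-cycle and $y$ as a $u_2$-cycle. This gives a connected $u_2$-fold cover $\Sigma_2'$ of $\Sigma_2$ containing a good curve of degree $b_2b_3$ over $\sigma$. Similarly, for any $u_3\ge b_2$, we obtain a $u_3$-fold cover $\Sigma_3'$ of $\Sigma_3$ with a good curve of that same degree.

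Cut $\Sigma_2'$ and $\Sigma_3'$ along these nonseparating curves and reglue them crosswise. The result is a connected cover of $\Sigma_0$ of degree $u_2d_2+u_3d_3$. It is wide. Indeed, a short closed geodesic that does not cross a seam would already occur in $\Sigma_2'$ or $\Sigma_3'$. One that crosses a seam would contain a short geodesic arc violating goodness.

If $\Sigma_0$ is orientable, so is this cover. Otherwise $\Sigma_3$ is nonorientable, since $d_3$ is odd. Its third summand is then nonorientable and lifts homeomorphically away from the seams. Finally, $d_2$ and $d_3$ are coprime, so every large integer has the form $u_2d_2+u_3d_3$ with $u_2\ge b_3$ and $u_3\ge b_2$. ∎

This proves Theorem 2.2 for any bounded range of $q$. From now on, assume that $q$ is large in terms of $p$, that $n$ is admissible, and that (2) holds.

Take $\varepsilon<1$ from Theorem 2.6 and put $h=\lceil100/\varepsilon\rceil$. Choose $q_0\equiv q\pmod{4p\mu}$ with
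$$3hp\le q_0<3hp+4p\mu,$$
and put $k=r(q-q_0)$. Then $k$ is a large multiple of $2\mu$, and $q_0$ has the same admissible numbers as $q$.

Our fixed portions will be maps of type $\{p,q_0\}$. By Hall's theorem, each vertex of such a map can be assigned $3h$ incident faces, with no face assigned twice. Note also that every regular graph whose degree is a multiple of $2\mu$ is divisible.

### 6.3 Nearly complete case

Suppose $k\ge(1-\varepsilon/2)n$. By Proposition 2.5, take a polyhedral map $M$ of type $\{p,q_0\}$ with $n$ vertices in the required class. The complement of $\Gamma(M)$ is regular of degree $n-1-rq_0$, which is at least $k$ by (2).

If this degree is odd, then $n$ is even, and Dirac's theorem gives a perfect matching that we remove. Petersen's 2-factor theorem now provides a $k$-regular spanning subgraph $G$.

Apply Theorem 2.6 to $M$ and $G$. The resulting map is connected, and its graph $\Gamma$ is regular of degree $rq_0+k=rq$. By Proposition 2.1, it is polyhedral of type $\{p,q\}$.

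### 6.4 Intermediate case

Suppose $k<(1-\varepsilon/2)n$. We add the varying portion in several overlapping parts. We use the following result of Christofides, Kühn and Osthus [CKO12]: a graph on $N$ vertices with minimum degree $\delta\ge N/2$ has a spanning $j$-regular subgraph for every even $j\le(\delta+\sqrt{N(2\delta-N)})/2$. In particular, minimum degree $(1-2/h)N$ suffices for every even $j\le(1-4/h)N$.

Choose a prime $s$ with $hn/k\le s\le2hn/k$, and put
$$w=\frac ns,\qquad J=\left\lceil\frac{k}{(1-\varepsilon/4)w}\right\rceil.$$
Then $w\ge k/(2h)$ is large, and
$$h\le J\le\min(3h,s),\qquad (1-\varepsilon/2)w\le k/J\le(1-\varepsilon/4)w.$$
Write $k=k_0+\dots+k_{J-1}$, where each $k_a$ is a multiple of $2\mu$ within $2\mu$ of $k/J$.

Partition the $n$ vertices into classes $V_{i,x}$, for $0\le i<h$ and $x\in\mathbb Z_s$. Choose their sizes to be multiples of $\nu$ within $4p$ of $w/h$. On each class, place a polyhedral map of type $\{p,q_0\}$ in the required orientability class, using Proposition 2.5. Let $M$ be the disjoint union of these maps.

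For $0\le a<J$ and $x\in\mathbb Z_s$, define the *line*
$$U_{a,x}=\bigcup_{0\le i<h}V_{i,\,ai+x}.$$
Since $s$ is prime and $s\ge J\ge h$, two lines share at most one class. For each $a$, the lines $U_{a,x}$ partition the vertices.

Each line has $w+O(1)$ vertices. The complete multipartite graph on its $h$ classes has minimum degree at least $(1-2/h)|U_{a,x}|$, so it contains a spanning $k_a$-regular graph $G_{a,x}$. These graphs are divisible and have minimum degree at least $(1-\varepsilon)|U_{a,x}|$. They are edge-disjoint from each other and from $\Gamma(M)$.

Apply Theorem 2.6 to the lines one after another. For a line of slope $a$, let $A_v$ be the $(a+1)$-st face assigned to $v$. This face lies within the class of $v$ and has survived the earlier applications. Each vertex lies on at most $q_0$ such faces, so all hypotheses hold.

The final map is in the required orientability class, and its graph $\Gamma$ is regular of degree $rq_0+\sum_a k_a=rq$. It is connected, since the lines of slopes 0 and 1 already connect all the classes. It is therefore a polyhedral map of type $\{p,q\}$.

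In each case, equation (1) and the orientability class identify the surface as $\Sigma$. The necessity of the conditions was shown in Section 1, so this completes the proof of Theorem 2.2. ∎

## 7 Conclusion

For each fixed face size, the counting conditions determine the existence of equivelar polyhedral maps, with finitely many exceptions when $\chi<0$. In particular:

- Every admissible degree occurs in a degree-regular triangulation of every surface of sufficiently large genus.
- Bound (2) is attained infinitely often for every $p$.
- The same statements hold for the dual maps, with the vertex degree fixed instead of the face size.

We have not computed $n_0$, and the proof would give a very large value. Some dependence on $p$ is unavoidable, since a polyhedral map must also satisfy the dual inequality $nq/p\ge(q-2)p+1$, which does not follow from (2) when $q$ is small compared with $p$.

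Two problems remain open. One is to determine the exceptional parameters, beginning with $p=3$, where explicit current graphs may suffice. The other is to treat the range in which $p$ and $q$ grow together, which our bounded-size pieces do not reach.
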